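\documentclass[12pt]{article}
\usepackage[hmargin=0.9in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ub}{\bar u}

\begin{document}
\title{Optimal finite-time control of an SIR epidemic with unknown parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to bring an SIR epidemic to herd immunity with the least overshoot
when contacts can be reduced only up to a deadline $T$. If the reproduction
number and the initial prevalence are known, it is optimal to wait and then lock
down, and the overshoot is exponentially small in $T$. We show that if they are
uncertain, the best worst-case overshoot of a schedule fixed in advance is of
order exactly $1/T$. This rate is attained by an explicit schedule of the
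opposite shape, an immediate lockdown followed by a gradual reopening, which
requires only a lower bound on the reproduction number. The obstruction to doing
better is conservation of phase-space area. We find the sharp constant in the
resulting inequality between overshoot, duration and uncertainty. For a family
of uncertainty sets we obtain the exact asymptotic minimax value and prove that
the optimal reopening curve is unique. Finally, we show that noisy surveillance
cannot restore the exponential rate, and that the rate $1/T$ persists when there
is a latent period.
\end{abstract}

\noindent\textbf{AMS subject classification.} 92D30, 49K35, 34H05, 49N90, 34E15

\section{Problem statement and assumptions}
The SIR model \cite{km} with a control on the rate of contact is
\begin{subequations}\label{sir}
\begin{align}
 x'(t)&=-\gamma\sigma_0u(t)\,x(t)y(t),\\
 y'(t)&=\gamma\sigma_0u(t)\,x(t)y(t)-\gamma y(t),\\
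 (x(0),y(0))&=(1-y_0,\,y_0),\qquad 0<y_0<1 .
\end{align}
\end{subequations}
Here $x$ and $y$ are the susceptible and infected fractions, $\gamma$ is the
recovery rate, $\sigma_0$ is the basic reproduction number, and $u(t)$ is the
fraction of normal contacts that is permitted. A control, or \emph{schedule}, is
\emph{admissible} if it is measurable, takes values in $[0,1]$, and equals $1$
after a deadline $T$.

Because the intervention ends, the final susceptible fraction $x_\infty$ lies
below the herd immunity threshold $1/\sigma_0$. We measure the gap by the
\emph{overshoot}
\[
 \E=-\log(\sigma_0x_\infty)>0 .
\]
The fraction of the population infected beyond the threshold is
$(1-e^{-\E})/\sigma_0$.

Ketcheson \cite{ketcheson} proved that $\E$ is minimized by doing nothing up to
a switching time and then setting $u=0$. To compute that time one must know
$\sigma_0$ and $y_0$, and at the start of an epidemic neither is known well. We
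therefore ask for one schedule that serves many possible epidemics. Put
\[
 X=\sigma_0x,\qquad Y=\sigma_0y,\qquad \xi=\log X,\qquad \eta=\log Y .
\]
A \emph{scenario} is an initial point $p=(\xi_0,\eta_0)\in\mathbb R^2$. It
determines $\sigma_0=X_0+Y_0$ and $y_0$, and $X_0$ is the reproduction number at
time zero. The scenarios regarded as possible form a set $U$. We assume
throughout that $U$ is nonempty, bounded, open and connected, and we write
\[
 a=\inf_UX_0,\qquad b=\sup_UX_0,\qquad
 |U|=\text{the area of $U$ in the $(\xi,\eta)$-plane}.
\]
We also assume $a>1$, so that the uncontrolled epidemic grows in every scenario.
The control problem is the following:
\begin{equation}\label{problem}
\begin{aligned}
&\text{Given $U$, $\gamma$ and $T$, find }\quad
 V_T(U)=\inf_{u\text{ admissible}}\ \sup_{p\in U}\ \E(p,u)\\
&\text{and the schedules that come close to this value.}
\end{aligned}
\end{equation}
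The same problem arises when one national schedule must be applied to many
isolated regions, each with its own epidemic.

The case of known parameters is well understood. A single lockdown is optimal
under a deadline \cite{ketcheson,bdpv}, under a bound on its duration
\cite{bd,fil}, and under a linear budget \cite{bl}. Overshoot can also be nearly
removed by a long intervention of precisely the right constant strength
\cite{handel,ketcheson,gonzalez}. Optimized interventions are known to be
sensitive to timing \cite{dilauro,bl}. Morris, Rossine, Plotkin and Levin
\cite{morris} demonstrated this for the epidemic peak, argued that a robust
intervention must be strong, early and sustained, and left control under
uncertainty as a problem for future work. Uncertain parameters have been treated
by numerical robust control of economic models \cite{barnett}, and by estimation
and feedback when the aim is to cap prevalence \cite{she}. We know of no earlier
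result on the size of $V_T(U)$ or on the form of the optimal schedule.

\subsection{Aims and contributions}
For a single scenario the optimal overshoot is of order $e^{-\gamma T/2}$. For a
set $U$ it is not obvious that $V_T(U)$ tends to zero at all. We show that it
does, and that it is of order exactly $1/(\gamma T)$.

The upper bound (Theorem~\ref{thm:schedule}) comes from the schedule
\begin{equation}\label{intro-schedule}
 u(t)=\frac{\log R}{R-1},\qquad\text{where $R>1$ solves}\quad
 \log R-1+\frac1R=\frac{\tau}{t},
\end{equation}
with $\tau$ a fixed multiple of $T$. It starts from a full lockdown and then
increases. The lockdown postpones the outbreak, by an amount that depends
strongly on the reproduction number and only weakly on the initial prevalence.
An epidemic with $X_0=R$ breaks out just when $u$ reaches $\log R/(R-1)$, and
that is the level of contact that brings this epidemic to herd immunity with no
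overshoot.

The main result is Theorem~\ref{thm:main}. It contains the inequality
\begin{equation}\label{intro-main}
 \liminf_{T\to\infty}\ \gamma T\,V_T(U)\ \ge\ \frac{|U|}{2\,\Gamma(a,b)},
\end{equation}
with an explicit constant $\Gamma$, and identifies an infinite-dimensional
family of sets $U$ for which equality holds. For those sets,
\eqref{intro-schedule} with a correction that vanishes as $T\to\infty$ is
asymptotically optimal among all admissible controls. Moreover, every
asymptotically optimal schedule has the same reopening curve
(Theorem~\ref{thm:unique}). For other sets $U$ we determine the rate, and give
upper and lower bounds on the constant.

Section~\ref{sec:extensions} shows that neither noisy surveillance nor a latent
period restores the exponential rate. Section~\ref{sec:application} gives some
numerical values, and Section~\ref{sec:conclusion} concludes.

Several of our tools are borrowed. The Hamiltonian structure of the SIR model is
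known \cite{nutku,ballesteros,steinmann}. Liouville's theorem is a classical
obstruction to cooling without feedback \cite{ketterle}, and steering many
systems with one input is the subject of ensemble control \cite{likhaneja}. The
delayed outbreak is an instance of the entry--exit phenomenon; see \cite{jardon}
for epidemic models. The proof of Lemma~\ref{lem:action} adapts the relation
between action and winding numbers that underlies the Fathi and Gambaudo--Ghys
description of the Calabi invariant \cite{gg}.

\section{Formulation in logarithmic variables}\label{sec:prelims}
From now on time is measured in units of $1/\gamma$, so that $T$ stands for
$\gamma T$. The letters $c$ and $C$ denote positive constants that do not depend
on $T$ and may change from line to line. System \eqref{sir} becomes
\begin{equation}\label{logsir}
 \xi'=-uY,\qquad \eta'=uX-1,\qquad\text{and hence}\qquad (X+Y)'=-Y .
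\end{equation}
The parameter $\sigma_0$ has disappeared, and all of the uncertainty is now in
the initial point. By the last equation, solutions exist on $[0,T]$ both forward
and backward in time, and
\begin{equation}\label{apriori}
 Y(t)\le X_0+Y_0,\qquad 0\le\xi_0-\xi(t)=\int_0^tuY\le X_0+Y_0 .
\end{equation}
We have $\xi'=-\partial H/\partial\eta$ and $\eta'=\partial H/\partial\xi$ with
\[
 H=u(t)(e^\xi+e^\eta)-\xi .
\]
The vector field is smooth in $(\xi,\eta)$ and has divergence zero. For every
admissible control, the map $\Phi_t:p\mapsto(\xi(t),\eta(t))$ is therefore a
diffeomorphism of the plane that preserves area.

\subsection{A formula for the overshoot}
While $u$ equals a constant $v$, the quantity $v(X+Y)-\xi$ is conserved. We
apply this for $t>T$, where $v=1$, $Y\to0$ and $\xi\to-\E$, and obtain the final
size relation
\begin{equation}\label{finalsize}
 e^{-\E}+\E=e^{\xi(T)}-\xi(T)+Y(T).
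\end{equation}

\begin{lem}\label{lem:final}
For every scenario and every admissible control,
\[
 |\xi(T)|\le\E,\qquad \eta_0-T\le\eta(T)\le\log(\E^2/2).
\]
As $\xi(T)$ and $Y(T)$ tend to zero,
$\E^2=(1+o(1))\,(\xi(T)^2+2Y(T))$.
\end{lem}
\begin{proof}
The function $e^\xi-\xi$ is convex, has its minimum $1$ at $\xi=0$, and is
larger at $\E$ than at $-\E$. So \eqref{finalsize} gives $|\xi(T)|\le\E$ and
$Y(T)\le e^{-\E}+\E-1\le\E^2/2$. The lower bound on $\eta(T)$ follows from
$\eta'\ge-1$. The last claim follows by expanding \eqref{finalsize} to second
order.
\end{proof}

In particular $\E^2\ge2Y_0e^{-T}$. If the scenario is known, one can wait until
$X=1$ and then set $u=0$, which gives $\E^2\le Ce^{-T}$. This is the rate
$e^{-T/2}$ quoted above.

Such controls fail when the scenario is unknown. If $u$ switches from $1$ to $0$
at time $t_1$, then $\xi(T)$ equals the uncontrolled value $\xi(t_1)$. The
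quantity $\sup_U|\xi(t_1)|$ is continuous in $t_1$, is positive because
$\Phi_{t_1}(U)$ is open, and stays away from zero as $t_1\to\infty$. The
worst-case overshoot of these controls therefore has a positive lower bound that
does not depend on $T$.

\subsection{A bound from conservation of area}
\begin{thm}\label{thm:area}
Let $u$ be admissible, and let $B$ be a set of scenarios of positive area on
which $Y_0\ge Y_->0$ and $\E\le\epsilon$. Then
\[
 |B|\le2\epsilon\Big(T+\log\frac{\epsilon^2}{2Y_-}\Big).
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:final}, $\Phi_T$ maps $B$ into the rectangle
$[-\epsilon,\epsilon]\times[\log Y_--T,\ \log(\epsilon^2/2)]$, and it preserves
area.
\end{proof}

Hence, for $T\ge1$, $\epsilon\le1$ and every admissible control,
\begin{equation}\label{goodset}
 |\{p\in U:\E(p,u)\le\epsilon\}|\le C\epsilon T .
\end{equation}
It follows that $V_T(U)\ge c/T$. The expected overshoot under any bounded
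probability density on $U$ is also at least $c/T$, so the bound does not depend
on taking the worst case.

\subsection{Comparison of two solutions}
The next lemma limits both how far two solutions can separate and how often they
can turn around each other.

\begin{lem}\label{lem:pair}
Let $(\xi,\eta)$ and $(\tilde\xi,\tilde\eta)$ be distinct solutions with the same
control, and suppose that $X,\tilde X\in[X_-,X_+]$ on $[t_1,T]\subset[0,T]$,
where $X_->0$. Then $\zeta=\sqrt T(\xi-\tilde\xi)+i(\eta-\tilde\eta)$ satisfies
\[
 \int_{t_1}^T|\zeta'/\zeta|\,dt\le\sqrt T\,\big(X_++2\log(X_+/X_-)\big).
\]
\end{lem}
\begin{proof}
We have $|Y-\tilde Y|\le(Y+\tilde Y)|\eta-\tilde\eta|$ and
$|X-\tilde X|\le X_+|\xi-\tilde\xi|$. So \eqref{logsir} gives
\[
 |\zeta'|\le\big(\sqrt T\,u(Y+\tilde Y)+X_+/\sqrt T\big)\,|\zeta| .
\]
Finally $\int_{t_1}^TuY=\xi(t_1)-\xi(T)\le\log(X_+/X_-)$, and the same holds for
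$\tilde Y$.
\end{proof}

\section{One schedule for all scenarios}\label{sec:schedule}
For $\rho>1$ define
\[
 u_*(\rho)=\frac{\log\rho}{\rho-1},\quad
 \psi(\rho)=\log\rho-1+\frac1\rho,\quad
 \nu(\rho)=\frac{1-1/\rho}{\psi(\rho)},\quad
 w(\rho)=\frac{\rho-1-\log\rho}{\rho\,\psi(\rho)^2}.
\]
All four are positive, and differentiation gives
\begin{equation}\label{derivs}
 u_*'=-\frac{\psi}{(\rho-1)^2},\qquad \psi'=\frac{\rho-1}{\rho^2},\qquad
 \nu'=-\frac w\rho .
\end{equation}
Thus $u_*$ decreases from $1$ to $0$, $\psi$ increases from $0$ to $\infty$, and
$\nu$ decreases. We use the same formula for $\psi$ when $0<\rho\le1$.

\subsection{Outbreaks under a constant control}
Fix $\rho>1$, and put $v=u_*(\rho)$ and $r=v\rho-1=\rho\psi(\rho)/(\rho-1)>0$.
For $u\equiv v$, the curve
\begin{equation}\label{orbit}
 v(X+Y-1)=\log X,\qquad 1<X<\rho,
\end{equation}
is an orbit that runs from $(X,Y)=(\rho,0)$ to $(1,0)$. Along it,
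$\int Y\,dt=\rho-1$. Since $\eta'\to r>0$ as $t\to-\infty$ and $\eta'\to v-1<0$
as $t\to\infty$, the function $Y$ decays exponentially in both directions. Hence
$\eta'-r=v(X-\rho)$ is integrable at $-\infty$, and the limit
\[
 h=\lim_{t\to-\infty}(\eta(t)-rt)
\]
exists. Its value fixes the origin of time on the orbit. Let $\ell(\rho)$ be the
value of $h$ for which $\int tY\,dt=0$. Delaying the solution by one time unit
lowers $h$ by $r$, so in general
\begin{equation}\label{moment}
 \int_{-\infty}^\infty tY(t)\,dt=\frac{\rho-1}{r}\,(\ell(\rho)-h).
\end{equation}
The function $\ell$ is continuous. Indeed, the solution with $X(0)=(1+\rho)/2$
depends continuously on $\rho$ and its exponential decay is locally uniform in
$\rho$, so $h$ and the integral in \eqref{moment} are continuous by dominated
convergence.

\subsection{The reopening curve}
For $s>0$ define $R(s)>1$ and $\ub(s)$ by
\begin{equation}\label{ubar}
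 \psi(R(s))=1/s,\qquad \ub(s)=u_*(R(s)).
\end{equation}
The function $\ub$ is smooth and increases from $0$ to $1$. Since
$\log R(s)>1/s$, we have $\ub(s)\le Cs^3$. By \eqref{derivs},
$R'=-R^2/(s^2(R-1))$. Therefore $(s/R)'=1/R+\psi(R)/(R-1)=\ub$, that is,
\begin{equation}\label{mean}
 \frac1s\int_0^s\ub=\frac1{R(s)} .
\end{equation}
In terms of Lambert's function, this average is $-W_0(-e^{-1-1/s})$. We also
have $\ub'=R^2\psi(R)^3/(R-1)^3$. With $\rho=R(s)$ and $v,r$ as above, this gives
\begin{equation}\label{slope}
 \frac{(\rho-1)\,\ub'(s)}{r\,(1-v)}=\frac1{w(\rho)} .
\end{equation}

Fix $\alpha>1$ and put $\tau=\psi(\alpha)T$. We consider the schedules
\begin{equation}\label{schedule}
 u(t)=\ub(t/\tau)+\tau^{-1}\phi'(t/\tau),\qquad 0\le t\le T,
\end{equation}
where $\phi$ is a fixed $C^1$ function on $[0,1/\psi(\alpha)]$ that vanishes near
$0$. They are admissible for large $T$. The choice $\phi=0$ gives
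\eqref{intro-schedule}. The correction $\phi$ is needed only to obtain the best
constant.

\begin{thm}\label{thm:schedule}
Under the schedule \eqref{schedule}, uniformly on compact sets of scenarios with
$X_0>\alpha$,
\[
 \lim_{T\to\infty}T\,\E=\frac{|\eta_0-m(X_0)|}{\psi(\alpha)\,w(X_0)},
\]
where
\begin{equation}\label{center}
 m(\rho)=\ell(\rho)-\rho\,\phi(s)+\frac{(\rho-1)w(\rho)}{1-u_*(\rho)}\,\phi'(s),
 \qquad s=\frac1{\psi(\rho)} .
\end{equation}
\end{thm}
\begin{proof}
The claimed limit is continuous in the scenario. It is therefore enough to prove
it along a sequence $T\to\infty$ with scenarios converging to a point at which
$X_0>\alpha$, and we may pass to subsequences. In statements about limits, the
parameters take their limiting values. Put
\[
 s^*=1/\psi(X_0),\qquad t^*=\tau s^*,\qquad v=u_*(X_0)=\ub(s^*),\qquad r=vX_0-1 .
\]
Both $t^*$ and $T-t^*$ are at least $c\tau$.

\emph{Step 1: before the outbreak.} Let
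$g(t)=\int_0^t(X_0\ub(t'/\tau)-1)\,dt'$. This function is convex, and by
\eqref{mean} it equals $t(X_0/R(t/\tau)-1)$. So $g(0)=g(t^*)=0$ and
$g(t^*/2)\le-c\tau$, and convexity gives
\[
 g(t)\le-c\min(t,\,t^*-t),\qquad 0\le t\le t^* .
\]
Integrating the equation for $\eta$ gives
\begin{equation}\label{eta-early}
 \eta(t)=\eta_0+X_0\phi(t/\tau)+g(t)-\int_0^tu\,(X_0-X).
\end{equation}
The integral is nonnegative, so $Y\le Ce^{g}$. We use $u(t)\le C(t/\tau)^3$ for
$t\le t^*/2$ and $u\le1$ afterwards. For $t\le t^*$ this yields
\begin{align}
 0\le X_0-X(t)\le X_0\int_0^tuY&\le C\tau^{-3}+Ce^{-c(t^*-t)},\label{X-early}\\
 0\le\int_0^tu\,(X_0-X)&\le C\tau^{-2}+Ce^{-c(t^*-t)}.\label{int-early}
\end{align}

\emph{Step 2: the outbreak.} By \eqref{apriori}, \eqref{eta-early} and
\eqref{int-early}, the functions $\theta\mapsto(\xi,\eta)(t^*+\theta)$ are
bounded at $\theta=0$ and have bounded derivatives. A subsequence converges
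locally uniformly to a solution $(\hat\xi,\hat\eta)$ of \eqref{logsir} on
$\mathbb R$ with $u\equiv v$. Since $g(t^*+\theta)\to r\theta$, estimates
\eqref{eta-early}--\eqref{int-early} show that
\[
 \hat X(\theta)\to X_0,\qquad
 \hat\eta(\theta)-r\theta\to h:=\eta_0+X_0\phi(s^*)
 \qquad\text{as }\theta\to-\infty .
\]
The conserved quantity $v(\hat X+\hat Y-1)-\hat\xi$ is therefore zero. So the
limit is the orbit \eqref{orbit} with $\rho=X_0$ and with this value of $h$.

\emph{Step 3: after the outbreak.} We have $u\le u_*(\alpha)+o(1)$ on $[0,T]$.
Choose $\theta_0>0$ with $u_*(\alpha)\hat X(\theta_0)<1$, which is possible
because $\hat X\to1$. Since $X$ is nonincreasing, $\eta'\le-c$ on
$[t^*+\theta_0,T]$ for large $T$. Together with Step 1 this gives
\begin{equation}\label{twosided}
 Y(t)\le Ce^{-c|t-t^*|},\qquad t^*/2\le t\le T .
\end{equation}
In particular $Y(T)\le Ce^{-c\tau}$. Also
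$0\le\xi(t^*+\theta)-\xi(T)\le Ce^{-c\theta}$ for $0\le\theta\le T-t^*$, and
$\hat\xi(\theta)\to0$ as $\theta\to\infty$. Hence $\xi(T)\to0$.

\emph{Step 4: the error.} Let $D=v(X+Y-1)-\xi$. Then $D'=(u-v)Y$. By
\eqref{X-early} and \eqref{twosided}, $D(t^*/2)=O(\tau^{-3})$. For
$t^*+\theta\in[t^*/2,T]$, the quantity $\tau(u(t^*+\theta)-v)$ is bounded by
$C(1+|\theta|)$ and converges to $\ub'(s^*)\theta+\phi'(s^*)$. By
\eqref{twosided}, dominated convergence and \eqref{moment},
\[
 \tau D(T)\to(X_0-1)\Big(\ub'(s^*)\,\frac{\ell(X_0)-h}{r}+\phi'(s^*)\Big).
\]
Step 3 gives $D(T)=-(1-v+o(1))\,\xi(T)+O(e^{-c\tau})$. Using \eqref{slope} and
\eqref{center} we obtain $\tau\xi(T)\to(\eta_0-m(X_0))/w(X_0)$. The last part of
Lemma~\ref{lem:final} completes the proof.
\end{proof}

With $\phi=0$ the schedule depends only on $t/T$ and $\alpha$. It thus achieves
an overshoot of order $1/T$ without knowledge of the initial prevalence, the
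recovery rate, or an upper bound on the reproduction number. On the other hand,
\eqref{center} is a linear differential equation for $\phi$ whose leading
coefficient does not vanish. By solving it and extending the solution, we can
make $m$ equal to any prescribed continuous function on a compact interval in
$(\alpha,\infty)$.

\section{Optimality of the schedule}\label{sec:optimal}
Theorems~\ref{thm:area} and~\ref{thm:schedule} already show that $V_T(U)$ is of
order $1/T$. Conservation of area alone does not give the right constant,
because the image of a connected set cannot fill the whole rectangle used in
Theorem~\ref{thm:area}. We now determine how much of it can be filled.

Consider a sequence $T\to\infty$ and admissible controls such that
\begin{equation}\label{regime}
 T\epsilon\to\lambda<\infty,\qquad\text{where }\epsilon=\sup_U\E .
\end{equation}
No regularity of the controls is assumed. By Lemma~\ref{lem:final}, for large
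$T$,
\[
 \Phi_T(U)\subset\Omega:=[-\epsilon,\epsilon]\times[-T-C,\,0],\qquad
 e^{-\epsilon}\le X(t)\le X_0\le b\quad(0\le t\le T).
\]
The area of $\Omega$ is bounded. For $p\in U$ define the time averages
\[
 N(p)=\frac1T\int_0^T\Big(1-\frac1X\Big)dt,\qquad
 A(p)=\frac1T\int_0^T\psi(X)\,dt .
\]

\begin{lem}\label{lem:height}
Uniformly on $U$, we have $\int_0^TuY|\eta|\,dt=O(\log T)$ and
\[
 \eta(T)=TN(p)-\int_0^T(1-u)\,dt+O(\log T).
\]
\end{lem}
\begin{proof}
Let $T$ be large. Where $Y\ge1/T$ we have $|\eta|\le\log T$, and $\int uY$ is
bounded by \eqref{apriori}. Where $Y<1/T$ we have $Y|\eta|\le(\log T)/T$. This
proves the first claim. For the second, integrate the identity
\[
 (\eta/X)'=u-1/X+uY\eta/X
\]
and note that $\eta(T)/X(T)=\eta(T)+O(1)$, because the final point lies in
$\Omega$.
\end{proof}

Since $\Phi_T$ preserves area and $\Omega$ has width $2\epsilon$, it follows that
for fixed $n_1\le n_2$,
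\begin{equation}\label{slab}
 |\{p\in U:n_1\le N(p)\le n_2\}|\le2\lambda(n_2-n_1)+o(1).
\end{equation}
The key fact is that the second average takes nearly the same value in all
scenarios.

\begin{lem}\label{lem:action}
For every compact $K\subset U$, we have
$\sup_{p,p'\in K}|A(p)-A(p')|=O(T^{-1/2})$.
\end{lem}
\begin{proof}
Define the action $\mathcal S(p)=\int_0^T(\eta\xi'+H)\,dt$. We have
$\int uX=\eta(T)-\eta_0+T$, so \eqref{apriori} and Lemma~\ref{lem:height} give
\[
 \mathcal S(p)=\eta(T)+T-\int_0^T\xi\,dt+O(\log T)
 =\int_0^Tu\,dt-TA(p)+O(\log T).
\]
It suffices to show that $\mathcal S(p')-\mathcal S(p)=O(\sqrt T)$.

When the initial point is varied, Hamilton's equations give
$\delta(\eta\xi'+H)=(\eta\,\delta\xi)'$. Hence, for a path $P:[0,1]\to U$ from
$p$ to $p'$,
\[
 \mathcal S(p')-\mathcal S(p)=\int_{\Phi_T\circ P}\eta\,d\xi-\int_P\eta\,d\xi .
\]
Since $U$ is open and connected and $K$ is compact, we can take $P$ polygonal
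with at most $n$ segments, where $n$ depends only on $K$ and $U$. The integral
over $P$ is then bounded. Close the curve $\Phi_T\circ P$ by the chord between
its endpoints, and call the resulting loop $L$. It lies in $\Omega$, and the
chord contributes at most $2\epsilon(T+C)=O(1)$. Green's formula for a closed
piecewise $C^1$ curve reads
\[
 \oint_L\eta\,d\xi=-\int_\Omega\operatorname{wind}(L,q)\,dq .
\]
As $\Omega$ has bounded area, it remains to show that
$|\operatorname{wind}(L,q)|\le C\sqrt T$ for $q\in\Omega\setminus L$.

Let $(\tilde\xi,\tilde\eta)$ be the solution that is at $q$ at time $T$. Let
$\zeta(\theta,t)$ be the quantity of Lemma~\ref{lem:pair} for this solution and
the solution starting from $P(\theta)$. Distinct solutions do not meet, so
$\zeta$ has a continuous argument on $[0,1]\times[0,T]$. We bound the change of
this argument along three sides of that rectangle.

Along $t=0$ the change is at most $n\pi$, because $\zeta(\cdot,0)$ is polygonal.
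For the sides $\theta=0$ and $\theta=1$, let $t_1\ge0$ be the first time at which
$\tilde X\le b$. Such a time exists because $\tilde X(T)\le e^\epsilon$. Before
$t_1$ the real part of $\zeta$ is negative, so the argument changes by at most
$\pi$. After $t_1$ both $X$ and $\tilde X$ lie in $[e^{-\epsilon},b]$, so by
Lemma~\ref{lem:pair} it changes by at most $C\sqrt T$.

The change along the fourth side, $t=T$, is therefore at most $C\sqrt T$. The
chord adds at most $\pi$, and stretching the $\xi$-axis by $\sqrt T$ does not
alter winding numbers.
\end{proof}

Define
\[
 F(\alpha)=1-\frac1\alpha-\nu(b)\,\psi(\alpha),\qquad
 \Gamma(a,b)=\max_{1\le\alpha\le a}F(\alpha).
\]
We have $F(1)=0$ and $F'(\alpha)=(1-\nu(b)(\alpha-1))/\alpha^2$. So $F$ increases
strictly up to
\[
 a^*=1+\frac1{\nu(b)}=\frac{b\log b}{b-1}
\]
and decreases afterwards, and $\Gamma(a,b)=F(\min(a,a^*))>0$. For $\mu>0$ and a
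continuous function $m$ on $[a,b]$, we call
\[
 U_{m,\mu}=\{p:\ a<X_0<b,\ |\eta_0-m(X_0)|<\mu\,w(X_0)\}
\]
a \emph{band}. Every set $U$ is contained in a band.

\begin{thm}\label{thm:main}
Let $U\subset U_{m,\mu}$. Then
\begin{equation}\label{main}
 \frac{|U|}{2\Gamma(a,b)}\le\liminf_{T\to\infty}T\,V_T(U)
 \le\limsup_{T\to\infty}T\,V_T(U)\le\frac{\mu}{\psi(a)} .
\end{equation}
If $U=U_{m,\mu}$ and $a\le a^*$, the two bounds coincide, and
\[
 \lim_{T\to\infty}T\,V_T(U)=\frac{|U|}{2\Gamma(a,b)}=\frac\mu{\psi(a)} .
\]
\end{thm}
\begin{proof}
For the upper bound, take $1<\alpha<a$ and choose $\phi$ so that \eqref{center}
holds on $[a,b]$. Theorem~\ref{thm:schedule} gives
$\limsup TV_T(U)\le\mu/\psi(\alpha)$. Now let $\alpha\uparrow a$.

For the lower bound, choose a sequence satisfying \eqref{regime} with
$\lambda=\liminf TV_T(U)$. By Lemma~\ref{lem:action}, along a subsequence $A$
converges to a constant $k\ge0$, uniformly on compact subsets of $U$. Replacing
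$X$ by $\max(X,1)$ changes $A$ and $N$ by $o(1)$, so in estimating them we may
assume $1\le X\le X_0$. Then $k\le\psi(X_0)$ for every $p\in U$, so
$k=\psi(\alpha)$ for some $\alpha\in[1,a]$.

As a function of $z=1-1/X\in[0,1)$, the quantity $\psi(X)=-\log(1-z)-z$ is
increasing and convex. Jensen's inequality therefore bounds $N$ from above. Since
$\nu$ decreases, $1-1/X\ge\nu(X_0)\psi(X)$ for $1\le X\le X_0$, which bounds $N$
from below. Uniformly on compact subsets of $U$, we obtain
\begin{equation}\label{Nbounds}
 k\,\nu(X_0)-o(1)\le N(p)\le1-1/\alpha+o(1).
\end{equation}
By \eqref{slab} and $\nu(X_0)\ge\nu(b)$, every compact subset of $U$ has area at
most $2\lambda F(\alpha)$. Hence
\begin{equation}\label{areaF}
 |U|\le2\lambda F(\alpha)\le2\lambda\,\Gamma(a,b).
\end{equation}

Finally, \eqref{derivs} gives, for $a\le\rho\le b$,
\begin{equation}\label{bandarea}
 |U_{m,\mu}\cap\{X_0<\rho\}|=2\mu\int_a^\rho w(X)\frac{dX}{X}
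 =2\mu\,(\nu(a)-\nu(\rho)).
\end{equation}
If $a\le a^*$, then $\Gamma(a,b)=F(a)=\psi(a)(\nu(a)-\nu(b))$. Taking $\rho=b$ in
\eqref{bandarea} shows that the two bounds in \eqref{main} agree.
\end{proof}

The case of equality also determines the control.

\begin{thm}\label{thm:unique}
Let $U=U_{m,\mu}$ with $a\le a^*$, and let $u_T$ be admissible controls such that
$\sup_U\E(p,u_T)=(1+o(1))V_T(U)$ as $T\to\infty$. Then, for
$\psi(a)/\psi(b)\le s\le1$,
\[
 \frac1T\int_0^{sT}u_T(t)\,dt\ \longrightarrow\
 \int_0^s\ub\big(s'/\psi(a)\big)\,ds' .
\]
\end{thm}
\begin{proof}
Both sides are $1$-Lipschitz in $s$, so we may assume $s=\psi(a)/\psi(\rho)$ with
$a<\rho<b$. By \eqref{mean}, the right side is then $s/\rho$. We may also pass to
subsequences, and we use the notation of the preceding proof. Now
$\lambda=\mu/\psi(a)$, so equality holds in \eqref{areaF}. Since $F$ is strictly
increasing on $[1,a]$, we have $\alpha=a$, $k=\psi(a)$ and $1-1/\alpha=k\nu(a)$.

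Let $K\subset U$ be compact and put $G=\{p\in K:N(p)\ge k\nu(\rho)\}$. By
\eqref{slab}, \eqref{Nbounds} and \eqref{bandarea},
\[
 |G|\le2\lambda k\,(\nu(a)-\nu(\rho))+o(1)=|U\cap\{X_0<\rho\}|+o(1).
\]
By \eqref{Nbounds}, each point of $K$ with $X_0<\rho$ belongs to $G$ for large
$T$. Hence $|G\cap\{X_0>\rho\}|\le|U\setminus K|+o(1)$. Given $\delta>0$, choose
$K$ so large that $|K\cap\{\rho<X_0<\rho+\delta\}|>|U\setminus K|$. For large $T$
this part of $K$ contains a point outside $G$. A diagonal argument now gives
scenarios $p_T$ with
\[
 X_0\to\rho,\qquad A(p_T)\to k,\qquad \limsup N(p_T)\le k\nu(\rho).
\]

For these scenarios the functions $s'\mapsto X(s'T)$ are nonincreasing. By
Helly's theorem, a subsequence converges pointwise to a nonincreasing
$\bar X:[0,1]\to[1,\rho]$ with
\[
 \int_0^1\psi(\bar X)=k,\qquad
 \int_0^1\Big(1-\frac1{\bar X}-\nu(\rho)\psi(\bar X)\Big)\le0 .
\]
The last integrand vanishes when $\bar X\in\{1,\rho\}$ and is positive in between.
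So $\bar X$ jumps from $\rho$ to $1$ at a single point, and by the first equation
that point is $k/\psi(\rho)=s$.

Thus $\xi$ falls by at least $\frac12\log\rho$ on an interval of length $o(T)$
around $sT$. Since $\xi'=-uY$, there is a time $t_T=sT+o(T)$ with
$Y(t_T)\ge1/T$, and hence $\eta(t_T)=O(\log T)$. But
\[
 \frac{\eta(t_T)-\eta_0}{T}=\frac1T\int_0^{t_T}(u_TX-1)\,dt
 =\frac\rho T\int_0^{sT}u_T\,dt-s+o(1),
\]
which proves the claim.
\end{proof}

In other words, an asymptotically optimal schedule must hold contacts at the
average level $1/b$ during the first fraction $\psi(a)/\psi(b)$ of the available
time. From then on it must follow \eqref{intro-schedule}, in the sense of weak
convergence.

\section{Control with surveillance or a latent period}\label{sec:extensions}
\subsection{Noisy surveillance}
We now let the control react to data. Fix an error level $\delta>0$. A
\emph{policy with $n$ reports} first chooses a time $t_1\le T$ and the control up
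to $t_1$. It then receives a number within $\delta$ of $\log y(t_1)$, chooses
$t_2\in[t_1,T]$ and the control on $(t_1,t_2]$, and so on. After the last report
it chooses the control up to $T$. Each choice is an arbitrary function of the
earlier reports. Let $V_T^n(U)$ be the infimum, over such policies, of the
supremum of $\E$ over scenarios in $U$ and over reporting errors.

The first bound below uses the counting argument familiar from control with
limited information \cite{nair}.

\begin{thm}\label{thm:feedback}
There is a constant $C$, depending only on $U$ and $\delta$, such that for all
$n\ge0$ and $T\ge1$,
\[
 V_T^n(U)\ge\max\big\{(CT)^{-n-1},\ e^{-C\sqrt T}\big\}.
\]
\end{thm}
\begin{proof}
Suppose a policy guarantees $\E\le\epsilon$. We may assume $\epsilon\le1$. Let
each report be $\log y$ rounded to the nearest multiple of $\delta$. Since
$-T-C\le\log y\le0$, there are at most $(CT)^n$ sequences of reports, and so at
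most $(CT)^n$ controls are ever applied. The corresponding sets in
\eqref{goodset} cover $U$. This gives the first bound.

For the second, fix $p_0\in U$. Let $u$ be the control that the policy applies in
scenario $p_0$ when the reports are exact. Under this same control,
\eqref{apriori} and Lemma~\ref{lem:pair} show that the values of $\eta(t)$ in
scenarios $p\in U$ and $p_0$ differ by at most $\sqrt Te^{C\sqrt T}|p-p_0|$. We
have $\log y=\eta-\log\sigma_0$, and $\log\sigma_0$ is a Lipschitz function of
$p$. So there is a disc in $U$ of radius $e^{-C\sqrt T}$ about $p_0$ on which
$\log y(t)$ stays within $\delta$ of its value for $p_0$, for all $t\le T$. Every
scenario in this disc can produce the same reports, and then receives the same
control. Now apply \eqref{goodset}.
\end{proof}

The rate $e^{-T/2}$ is therefore lost under any fixed relative error in the data,
however small the error and however frequent the reports.

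\subsection{The SEIR model}
In the same scaled variables, the SEIR model is
\begin{equation}\label{seir}
 \xi'=-uY_2,\qquad Y_1'=uXY_2-\kappa Y_1,\qquad Y_2'=\kappa Y_1-Y_2 ,
\end{equation}
where $Y_1$ and $Y_2$ are the latent and infectious classes. Put $Y=Y_1+Y_2$ and
$\eta=\log Y$. We take $(Y_1,Y_2)(0)=(\chi,1-\chi)Y_0$, with known $\kappa>0$ and
$\chi\in[0,1]$. We have $(X+Y)'=-Y_2$ and $\eta'\ge-1$. So the bounds in
\eqref{apriori}, the relation \eqref{finalsize} and Lemma~\ref{lem:final} remain
valid. Area is no longer conserved, but it cannot decrease. To show this we use
second compound systems, which were applied to the SEIR model in
\cite{limuldowney}.

\begin{lem}\label{lem:seir}
For \eqref{seir} with any admissible control, the map $p\mapsto(\xi(T),\eta(T))$
is injective and its Jacobian determinant is at least $1$.
\end{lem}
\begin{proof}
In the variables $(\xi,Y_1,Y_2)$, the variational equation along a solution is
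\[
 d_0'=-ud_2,\qquad d_1'=Qd_0-\kappa d_1+uXd_2,\qquad d_2'=\kappa d_1-d_2,
\]
with $Q=uXY_2$. The difference between this solution and a second one satisfies
the same system with $Q=u\tilde Y_2(X-\tilde X)/(\xi-\tilde\xi)$, where the
quotient is read as $X$ if $\xi=\tilde\xi$. In both cases $Q\ge0$.

Let $d$ and $e$ be the solutions of this linear system with $d(0)=(1,0,0)$ and
$e(0)=(0,Y_1(0),Y_2(0))$. The minors $M_{ij}=d_ie_j-d_je_i$ satisfy
\[
 M_{01}'=-\kappa M_{01}+uXM_{02}+uM_{12},\quad
 M_{02}'=\kappa M_{01}-M_{02},\quad
 M_{12}'=QM_{02}-(\kappa+1)M_{12},
\]
with initial values $Y_1(0)$, $Y_2(0)$ and $0$. The off-diagonal coefficients are
nonnegative, so all three minors remain nonnegative. Comparison with
\eqref{seir} then gives $M_{01}\ge Y_1$ and $M_{02}\ge Y_2$. Hence
\[
 \det\begin{pmatrix}d_0&e_0\\ d_1+d_2&e_1+e_2\end{pmatrix}=M_{01}+M_{02}\ge Y>0 .
\]
For the variational equation, this determinant is $Y$ times the Jacobian. For two
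distinct scenarios, the difference of the solutions is a nontrivial linear
combination of $d$ and $e$. So $\xi-\tilde\xi$ and $Y-\tilde Y$ cannot vanish
together.
\end{proof}

\begin{thm}\label{thm:seir}
For the SEIR model, Theorem~\ref{thm:area} holds as stated, and
$c/T\le V_T(U)\le C/T$ for all large $T$.
\end{thm}
\begin{proof}
The first claim and the lower bound follow from Lemmas~\ref{lem:final}
and~\ref{lem:seir}. For the upper bound we keep the levels $u_*(\rho)$ and change
the times at which they are reached.

\emph{Growth rates.} For $\beta>0$ let $\Lambda(\beta)$ be the larger root of
$(\Lambda+1)(\Lambda+\kappa)=\kappa\beta$. It is smooth, with $\Lambda'>0$,
$\Lambda(1)=0$ and $\kappa+\Lambda>0$. Suppose $u$ is Lipschitz and nondecreasing,
with $u\ge c$, on some interval. For scenarios in $U$, the function $\beta=uX$
then stays in a fixed compact subset of $(0,\infty)$ and has bounded total
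variation. The quantity $W=\kappa Y_1+(\kappa+\Lambda(\beta))Y_2$ is comparable
to $Y$ and satisfies $W'=\Lambda(\beta)W+\Lambda'(\beta)\beta'Y_2$. So for
$t_1<t_2$ in the interval,
\begin{equation}\label{wkb}
 \Big|\eta(t_2)-\eta(t_1)-\int_{t_1}^{t_2}\Lambda(uX)\,dt\Big|\le C .
\end{equation}

\emph{The reopening curve.} Put $v_b=u_*(b)$ and $s_b=1/\Lambda(bv_b)$, and fix
$1<\alpha<a$. Recall that $\rho u_*(\rho)>1$. On $[\alpha,b]$ consider the linear
Volterra equation
\[
 \Lambda(\rho u_*(\rho))\,\omega(\rho)=s_bv_b\Lambda'(\rho v_b)
 +\int_\rho^bu_*(z)\Lambda'(\rho u_*(z))\,\omega(z)\,dz .
\]
Its coefficients are continuous and positive, so successive approximation gives a
continuous positive solution $\omega$. Let $S(\rho)=s_b+\int_\rho^b\omega$. Define
$\hat u=v_b$ on $[0,s_b]$ and $\hat u(S(\rho))=u_*(\rho)$ for
$\alpha\le\rho\le b$. This function is Lipschitz and nondecreasing, and
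\begin{equation}\label{seir-mean}
 \int_0^{S(\rho)}\Lambda(\rho\hat u(s))\,ds
 =s_b\Lambda(\rho v_b)+\int_\rho^b\Lambda(\rho u_*(z))\,\omega(z)\,dz=1 .
\end{equation}
Indeed, the middle expression equals $1$ at $\rho=b$, and its derivative vanishes
by the Volterra equation.

\emph{The schedule.} First apply $u=0$ until $Y=Y_0e^{-\tau}$. This leaves $X$
unchanged and takes a time $O(\tau)$ that is the same in every scenario. Then
restart the clock and apply $u(t)=\hat u(t/\tau)$ up to $T_1=\tau S(\alpha)$. With
$\tau=cT$ for a small $c$, both phases end before the deadline. In any remaining
time set $u=0$, which does not change $X$ and does not increase $Y$.

\emph{The overshoot.} It suffices to show that, for any sequence $\tau\to\infty$
with scenarios in $U$, the quantity $\tau\E$ is bounded along a subsequence. We
may assume that the scenarios converge. Put $t^*=\tau S(X_0)$ and $v=u_*(X_0)$.
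The function
\[
 g(t)=-\tau+\int_0^t\Lambda(uX_0)\,dt'
\]
is convex, equals $-\tau$ at $0$, and vanishes at $t^*$ by \eqref{seir-mean}. So
$g(t)\le-c(t^*-t)$ on $[0,t^*]$. Since $X\le X_0$, \eqref{wkb} gives
$Y(t)\le Ce^{-c(t^*-t)}$ there. Hence $X_0-X(t)\le Ce^{-c(t^*-t)}$, and a second
use of \eqref{wkb} gives $\eta(t^*)=O(1)$.

Along a subsequence, the solutions shifted by $t^*$ therefore converge locally
uniformly to a solution of \eqref{seir} on $\mathbb R$ with $u\equiv v$ and
$Y>0$, which tends to $(X,Y)=(X_0,0)$ at $-\infty$. On this limit the conserved
quantity $D=v(X+Y-1)-\xi$ is zero. At $+\infty$ we have $Y\to0$, so $X$ tends to a
root of $v(X-1)=\log X$ smaller than $X_0$. The only such root is $1$.

As in Step 3 of the proof of Theorem~\ref{thm:schedule}, there is now a fixed
$\theta_0$ such that $uX\le1-c$ on $[t^*+\theta_0,T_1]$. By \eqref{wkb},
$Y(t)\le Ce^{-c|t-t^*|}$ on $[0,T_1]$. As before, this gives $\xi(T_1)\to0$ and
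$Y(T_1)\le Ce^{-c\tau}$. On the original solutions we have $D(0)=vY_0e^{-\tau}$,
$D'=(u-v)Y_2$ and $|u-v|\le C|t-t^*|/\tau$. So $D(T_1)=O(1/\tau)$, and hence
$\xi(T_1)=O(1/\tau)$. Lemma~\ref{lem:final} gives $\E=O(1/\tau)$.
\end{proof}

\section{Application to a COVID-19-like epidemic}\label{sec:application}
As in \cite{ketcheson}, take an infectious period of $10$ days and a deadline of
$200$ days, so that $T=20$. Suppose we know only that $2<X_0<4$ and
$10^{-4}<Y_0<10^{-2}$. Then $|U|=\log2\cdot\log100\approx3.19$, and
Theorem~\ref{thm:area} gives $V_T(U)>0.068$. Whatever schedule is chosen, in some
scenario more than $1.6\%$ of the population is infected beyond the herd immunity
threshold. The same is true with a latent period.

This rectangle is not a band, so Theorem~\ref{thm:main} determines its constant
only up to a factor. The function $w$ is decreasing: the inequality $w'<0$
reduces to $\rho\log^2\rho+(\rho-1)\log\rho<2(\rho-1)^2$, which follows from
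$\sqrt\rho\log\rho<\rho-1$. We may therefore take $\mu=\log100/(2w(4))$. With
$w(4)\approx0.996$, $\psi(2)\approx0.193$ and $\Gamma(2,4)\approx0.276$, we find
that $TV_T(U)$ lies between $5.7$ and $12$ for all large $T$. For $\alpha=2$ and
$\phi=0$ the reopening curve is as follows.
\begin{center}
\begin{tabular}{l|ccccc}
Elapsed fraction $t/T$ & 0.14 & 0.30 & 0.45 & 0.61 & 1\\ \hline
Permitted contact $u$ & 0.26 & 0.46 & 0.55 & 0.61 & 0.69\\
Value of $X_0$ breaking out & 10 & 4 & 3 & 2.5 & 2
\end{tabular}
\end{center}
These upper bounds are asymptotic, and we do not claim that the curve is close to
optimal at $T=20$.

For large $T$ the schedule drives prevalence to levels at which a deterministic
model without imported cases is no longer reliable. This cannot be avoided by a
better schedule. If we require $Y(T)\ge Y_{\min}$ in every scenario, the proof of
Theorem~\ref{thm:area} gives
\[
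 |U|\le2\epsilon\log\frac{\epsilon^2}{2Y_{\min}},\qquad \epsilon=\sup_U\E,
\]
for every $T$. In our example with $Y_{\min}=10^{-8}$, this forces
$\epsilon>0.11$ however long the intervention lasts.

\section{Conclusion}\label{sec:conclusion}
Uncertainty changes both the value and the shape of the optimal finite-time
intervention. With known parameters one should wait and then lock down, and the
overshoot decays exponentially with the deadline. With unknown parameters that
policy leaves an overshoot that does not tend to zero. The best possible rate is
then $1/T$, and it is attained by locking down at once and reopening along an
explicit curve. On bands with $a\le a^*$, this curve gives the exact asymptotic
minimax value and is the only reopening curve that does so. These results give a
precise form, for the final size, to the advice of \cite{morris} that robust
interventions be strong, early and sustained.

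We have not determined the exact constant for general uncertainty sets, or
whether the bounds of Theorem~\ref{thm:feedback} are attained. It also remains to
find the optimal rate when the generation time distribution or the heterogeneity
of the population is itself unknown.

\end{document}
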